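# ON BLACK HOLES AND FREE FERMIONS IN STRING THEORY

Claude

*Autonomous unpublished manuscript*

The black hole of two dimensional string theory has metric and dilaton

$$ds^2=-{du\,dv\over 1-uv},\qquad \Phi=\ln(1-uv)+{\rm constant}.\tag{1}$$

Its exterior is the region $y=-uv>0$. The solution appeared in [1], and Witten identified it as a black hole and as the $SL(2,\mathbb R)/U(1)$ coset model at level $k=9/4$ [2]. He also proposed that the $c=1$ string is the endpoint of its evaporation, so that the $S$-matrix of the matrix model describes matter interacting with a black hole [3]. The difficulty, as he pointed out, is that the fermions of the matrix model are free and seem to exert no back-reaction.

If the fermions are the whole theory, the massive black hole should be one of their states. One can test this by sending in waves and comparing what comes out. I will make the test on the sphere, exactly in $\alpha'$, through second order in the incoming wave, and for every stationary state of the fermions.

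Several parts of the problem have been treated before. Dijkgraaf, Verlinde and Verlinde computed the reflection of a tachyon from the hole [4]; the version exact in $\alpha'$ is given in [5]. Bershadsky and Kutasov found that the bulk amplitudes agree with those of $c=1$ [6]. The closest work to the present one is that of Becker and Becker [7], who used Dixon's theorem to reduce the three-point function of *winding* modes to $c=1$ leg factors. They left out the momentum modes, which are the ones that describe scattering outside the horizon.

On the matrix model side, Natsuume and Polchinski recovered the leading gravitational scattering from the leg poles [8]. Studies of collapse found no black hole [9], while Sen argued from conserved charges that the hole would consist of many soft fermion-hole pairs [10]. Kazakov, Kostov and Kutasov placed it in the non-singlet sector [11]. These arguments do not determine which black hole amplitudes a general singlet state can reproduce.

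To state the results, set $\alpha'=1$, write $p=-i\omega$ for a wave of frequency $\omega$, and let $\gamma(x)=\Gamma(x)/\Gamma(1-x)$. The tree level $1\to1$ and $2\to1$ amplitudes of the $c=1$ string with Fermi level $\mu$ are [12]

$${\cal A}_2=-\mu^{p}\,{\Gamma(1-p)^2\over\Gamma(1+p)^2},\qquad {\cal A}_3=\mu^{p_3-1}\prod_{i=1}^3\gamma(1-p_i),\qquad p_3=p_1+p_2 .\tag{2}$$

I will show the following.

(i) The real time amplitudes of the black hole are those of (2), with $\mu^2$ proportional to the mass, multiplied respectively by

$$f(p)={\cos(\pi p/2)\over\cos\pi p}\tag{3}$$

and

$$h(p_1,p_2)=f(p_3-1)+{2f(p_3)\over\left(1+\tan{\pi p_1\over2}\right)\left(1+\tan{\pi p_2\over2}\right)} .\tag{4}$$

Equation (3) is a rearrangement of the known reflection amplitude. Equation (4), as far as I know, is new.

(ii) The reflection amplitude, including its phase and the absorption by the horizon, is reproduced as $\mu\to\infty$ by a stationary state of the ordinary free fermions. In this state the level at depth $\epsilon=\mu x>0$ below the top of the potential is occupied with probability

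$$N_*(x)={1\over2}+{1\over\pi}\arctan{x-1\over\sqrt{2x}} .\tag{5}$$

(iii) No stationary state of the fermions, pure or mixed, reproduces the three-point amplitude. Every such state obeys the inequality (32) below, which the black hole violates at large $\mu$. The state (5) accounts for exactly the first term of (4).

We begin with the conformal field theory. A momentum mode on the Euclidean black hole has spin $j$ and $m=-\bar m$, with $2m$ an integer. Its dimension is $-j(j-1)/(k-2)+m^2/k$. Putting $s=p/2$, the mass shell at $k=9/4$ is

$$j={1+s\over2},\qquad m={3s\over2}.\tag{6}$$

For $m\ge0$, the wave function that is regular at $y=0$ and contains $y^{j-1}$ with unit coefficient at infinity is

$$\phi_{j,m}(y)={\Gamma(j+m)^2\over\Gamma(2j-1)\Gamma(1+2m)}\,y^m\,{}_2F_1(j+m,1-j+m;1+2m;-y).\tag{7}$$

By Euler's formula,

$$\phi_{j,m}=\kappa\int_0^1dw\,{(1-w)^{j-1}\over w^{j}(1+yw)^{j}}\left({yw(1-w)\over1+yw}\right)^{m},\qquad \kappa={\Gamma(j+m)\over\Gamma(2j-1)\Gamma(1-j+m)}.\tag{8}$$

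The coset correlators are those of the $SL(2,\mathbb C)/SU(2)$ model with a free boson factor removed. I take the latter from Teschner [13], in the conventions of [14]. The reflection amplitude is

$${\cal A}_2=\nu^{1-2j}\,{\Gamma\left(1-{2j-1\over k-2}\right)\over\Gamma\left(1+{2j-1\over k-2}\right)}\,{\Gamma(1-2j)\,\Gamma(j+m)^2\over\Gamma(2j-1)\,\Gamma(1-j+m)^2}.\tag{9}$$

With $\Sigma=j_1+j_2+j_3$, the structure constant is

$$C\propto\nu^{1-\Sigma}\,G(1-\Sigma)\prod_{i=1}^3{G(2j_i-\Sigma)\over G(1-2j_i)} .\tag{10}$$

All we need to know about $G$ is that $G(x-k+2)=(k-2)^{-2x-1}\gamma(x+1)G(x)$, and that $G(-1/2)$ is finite and nonzero. The customary value of $\nu$ and the constant omitted from (10) are singular at $k=9/4$. They are absorbed in the mass and the string coupling, as in [7], and I keep $\nu$ as a free positive number.

The dependence of the three-point function on the $m_i$ is fixed by symmetry, so it is the same as that of the overlap of three wave functions. The structure constant $C_{\rm cl}$ of that overlap is (10) with $\nu=1$ and $G(x)$ replaced by $\Gamma(-x)$ [13]. The volume element is proportional to $dy$. For charges $m_1,m_2,-m_3$ with $m_3=m_1+m_2$, it follows that the exact amplitude is

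$${\cal A}_3\propto{C\over C_{\rm cl}}\,J,\qquad J=\int_0^\infty dy\;\phi_{j_1,m_1}\,\phi_{j_2,m_2}\,\phi_{j_3,m_3}.\tag{11}$$

I define the real time amplitudes by the usual thermal prescription for retarded functions: continue from positive Euclidean frequencies at fixed $j_i$, and then impose (6) with $s$ imaginary. This makes the waves ingoing at the horizon. For ${\cal A}_2$ it is the prescription of [4,5].

The continuation is unambiguous. If ${\rm Re}\,j=1/2$ and ${\rm Re}\,m\ge0$, the quantity raised to the power $m$ in (8) lies between 0 and 1, so

$$|\phi_{j,m}|\le\pi|\kappa|\,{}_2F_1(\tfrac12,\tfrac12;1;-y).$$

Here $\kappa$ is bounded in $m$, and the cube of the right side is integrable. Thus $J$ is bounded and holomorphic for ${\rm Re}\,m_1,{\rm Re}\,m_2\ge0$. By Carlson's theorem it is the only such function with the given Euclidean values. The same reasoning applies to (9).

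The two-point function is now quickly dealt with. On shell, the duplication formula gives

$$\begin{aligned}{\cal A}_2&=-\nu^{-s}\,{\Gamma(1-4s)\,\Gamma(1-s)\,\Gamma(\frac12+2s)^2\over\Gamma(1+4s)\,\Gamma(1+s)\,\Gamma(\frac12+s)^2}\\&=-(16\nu)^{-s}\,{\Gamma(1-2s)^2\over\Gamma(1+2s)^2}\,{\Gamma(\frac12+2s)\,\Gamma(\frac12-2s)\over\Gamma(\frac12+s)\,\Gamma(\frac12-s)} .\end{aligned}\tag{12}$$

The last ratio is $\cos\pi s/\cos2\pi s$. This proves (3), with $\mu^2=1/(16\nu)$.

For the three-point function we must evaluate $J$. Take the frequencies real, so that all the integrals below converge absolutely. Use (8) for the first two wave functions. In the third, substitute $w\to-(1+yw)/[y(1-w)]$. This returns the same integrand with $m\to-m$ and with absolute values understood, on the range $w<-1/y$.

The resulting fourfold integral has a projective symmetry. For four points $P,Q,P',Q'$ on the real projective line, let

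$$\Omega_{j,m}(w)=\left|{P-Q\over(w-P)(w-Q)}\right|^{j}\left|{P'-Q'\over(w-P')(w-Q')}\right|^{1-j}\left|{(w-P)(w-P')\over(w-Q)(w-Q')}\right|^{m}dw .\tag{13}$$

Because $m_3=m_1+m_2$, the measure

$${dP\,dQ\over(P-Q)^2}\;{dP'\,dQ'\over(P'-Q')^2}\;\Omega_{j_1,m_1}(w_1)\,\Omega_{j_2,m_2}(w_2)\,\Omega_{j_3,-m_3}(w_3)\tag{14}$$

is invariant under $SL(2,\mathbb R)$. Integrate it, modulo this group, over the cyclic order $Q,P,w_1,w_2,P',Q',w_3$ and over the same order with $w_1\leftrightarrow w_2$. As for an open string amplitude, we may fix any three points and insert the product of their differences.

If we fix $(P,P',Q')=(0,1,\infty)$ and write $Q=-1/y$, we get $J/(\kappa_1\kappa_2\kappa_3)$. If we fix the three $w_i$ instead, the primed and unprimed points decouple, both in the integrand and in the range of integration. Hence

$$J=\kappa_1\kappa_2\kappa_3\,\big(I_{12}I'_{12}+I_{21}I'_{21}\big).\tag{15}$$

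For the first ordering take $(w_1,w_2,w_3)=(0,1,\infty)$. Write $(P,Q)=(-x,-z)$ in one factor and $(P',Q')=(1+x,1+z)$ in the other. On shell,

$$\begin{aligned}I_{12}&=\int_{0<x<z}dx\,dz\,(z-x)^{s_3-\frac12}\,x^{s_1-\frac12}(1+x)^{s_2-\frac12}\,z^{-2s_1-\frac12}(1+z)^{-2s_2-\frac12},\\ I'_{12}&=\int_{0<x<z}dx\,dz\,(z-x)^{-s_3-\frac12}\,x^{2s_2-\frac12}(1+x)^{2s_1-\frac12}\,z^{-s_2-\frac12}(1+z)^{-s_1-\frac12}.\end{aligned}\tag{16}$$

In the first integral put $\xi=1-x/z$ and $\eta=z/(1+z)$. In the second put $\xi=z/(1+z)$ and $\xi\eta=x/(1+x)$. Both become integrals over the unit square. With $B$ the beta function,

$$\begin{aligned}I_{12}&=\int d\xi\,d\eta\;\xi^{s_3-\frac12}(1-\xi)^{s_1-\frac12}\,\eta^{s_2-\frac12}(1-\eta)^{-\frac12}(1-\xi\eta)^{s_2-\frac12}\\&=B(\tfrac12+s_3,\tfrac12+s_1)\,B(\tfrac12+s_2,\tfrac12)\;{}_3F_2\!\left({\frac12-s_2,\ \frac12+s_2,\ \frac12+s_3\atop1+s_2,\ 1+s_1+s_3};1\right),\end{aligned}\tag{17}$$

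$$\begin{aligned}I'_{12}&=\int d\xi\,d\eta\;\xi^{-s_1-\frac12}(1-\xi)^{2s_3-\frac12}\,\eta^{2s_2-\frac12}(1-\eta)^{-s_3-\frac12}(1-\xi\eta)^{-s_3-\frac12}\\&=B(\tfrac12-s_1,\tfrac12+2s_3)\,B(\tfrac12+2s_2,\tfrac12-s_3)\;{}_3F_2\!\left({\frac12+2s_2,\ \frac12-s_1,\ \frac12+s_3\atop1+s_2+s_3,\ 1+s_2-s_1};1\right).\end{aligned}\tag{18}$$

The first series is summed by Whipple's theorem [15]. For $d+e=2c+1$ and ${\rm Re}\,c>0$,

$${}_3F_2\!\left({a,\,1-a,\,c\atop d,\ e};1\right)={2^{1-2c}\,\pi\,\Gamma(d)\,\Gamma(e)\over\Gamma({a+d\over2})\,\Gamma({a+e\over2})\,\Gamma({1-a+d\over2})\,\Gamma({1-a+e\over2})}.$$

The second is summed, like the series in [7], by Dixon's theorem [15]. For ${\rm Re}\,(1+\frac a2-b-c)>0$,

$${}_3F_2\!\left({a,\ b,\ c\atop1+a-b,\,1+a-c};1\right)={\Gamma(1+\frac a2)\,\Gamma(1+\frac a2-b-c)\,\Gamma(1+a-b)\,\Gamma(1+a-c)\over\Gamma(1+a)\,\Gamma(1+a-b-c)\,\Gamma(1+\frac a2-b)\,\Gamma(1+\frac a2-c)} .$$

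The parameters in (17) and (18) are written in the order of these theorems, and in (18) we have $1+\frac a2-b-c=\frac14$. Define

$$c_i=\cos\pi s_i,\qquad D_i=\cos\pi s_i+\sin\pi s_i={\sqrt2\,\pi\over\Gamma(\frac14+s_i)\,\Gamma(\frac34-s_i)} .$$

The duplication and reflection formulas then give

$$\begin{aligned}I_{12}&=\sqrt{\pi\over2}\;4^{-s_3}\,\Gamma(\tfrac14)\prod_{i=1}^3{\Gamma(\frac12+s_i)\over\Gamma(\frac34+s_i)},\\ I'_{12}&={4^{s_3}\,\Gamma(\frac14)\over4\pi^{5/2}}\;D_1c_2\prod_{i=1}^3\Gamma(\tfrac12-s_i)\,\Gamma(\tfrac14+s_i),\\ \kappa_i&={4^{s_i}\over\sqrt{2\pi}}\;{\Gamma(\frac14+s_i)\,\Gamma(\frac34+s_i)\over\Gamma(s_i)\,\Gamma(\frac12+s_i)} .\end{aligned}\tag{19}$$

Inserting these in (15), we obtain

$$J={\sqrt\pi\over4}\,\gamma(\tfrac14)\,16^{s_3}\,h\,\prod_{i=1}^3{\Gamma(\frac12-s_i)\,\gamma(\frac14+s_i)\over\Gamma(s_i)},\qquad h={c_1D_2+c_2D_1\over D_1D_2D_3}.\tag{20}$$

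To see that this $h$ is (4), put $\sigma=\sin\pi s_3$. The numerator equals both $2c_1c_2+\sigma$ and $D_1D_2+c_3$, so multiplying it by $c_3-\sigma$ gives $2c_1c_2c_3-\sigma D_1D_2$. Also $D_3(c_3-\sigma)=\cos2\pi s_3$. Therefore

$$h=-{\sin\pi s_3\over\cos2\pi s_3}+{2\cos\pi s_3\over\cos2\pi s_3}\,{c_1c_2\over D_1D_2},\tag{21}$$

which is (4).

There are two independent checks of (20). The integrand of $J$ behaves as $y^{s_3-3/2}$ at infinity, which requires a pole $1/(\frac12-s_3)$. Formula (20) has this pole with the right residue, since $h=1$ at $s_3=\frac12$. At $s_i=0$, where $h=2$, it gives

$$\int_0^\infty{}_2F_1(\tfrac12,\tfrac12;1;-y)^3\,dy={\Gamma(\frac14)^8\over8\pi^5}.$$

With $q^2=1/(1+y)$, this is the known elliptic integral $\int_0^1{\bf K}(\sqrt{1-q^2})^3\,dq=\Gamma(\frac14)^8/(128\pi^2)$ [16].

It remains to include the structure constant. On shell, (10) is proportional to $\nu^{-s_3}\prod_iG(-\frac12-s_i)/G(-s_i)$. Since $k-2=\frac14$, two uses of the shift relation give

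$$G(-\tfrac12-s)=8\cdot4^{-4s}\,\gamma(1-s)\,\gamma(\tfrac34-s)\,G(-s).$$

Thus

$${C\over C_{\rm cl}}\propto\nu^{-s_3}\,2^{-16s_3}\prod_{i=1}^3{\gamma(1-s_i)\,\gamma(\frac34-s_i)\,\Gamma(s_i)\over\Gamma(\frac12+s_i)} .\tag{22}$$

Multiply by (20), and use $\gamma(\frac34-s)\gamma(\frac14+s)=1$ and $\gamma(\frac12-s)\gamma(1-s)=2^{4s-1}\gamma(1-2s)$. The result is

$${\cal A}_3\propto(16\nu)^{-s_3}\,h\,\prod_{i=1}^3\gamma(1-p_i).\tag{23}$$

The powers of 2 have combined into the same $\mu$ that appeared in (12), which is a third check. The residue at $p_3=1$ describes scattering in the asymptotic region, so it must agree with the residue in (2) when the two backgrounds have the same asymptotic dilaton. Since $h=1$ there, this fixes the constant. It also identifies $1/\mu$ with the string coupling at the horizon, up to a numerical factor, so that $\mu^2$ is proportional to the mass. This completes the derivation of (i).

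The passage to real time is essential for what follows. The Euclidean momenta are $p=2\ell/3$ with $\ell$ a positive integer, and there $f=(-1)^\ell$. The leg factors are finite only if no $\ell_i$ is divisible by 3, which forces $\ell_1\equiv\ell_2$ mod 3. Now $h=2$ at $(\ell_1,\ell_2)=(1,1)$ and $(2,2)$, and $h$ changes sign when $\ell_1$ or $\ell_2$ increases by 3. So $h=2(-1)^{\ell_3}$ in all these cases. The finite Euclidean two- and three-point functions are therefore those of $c=1$, up to a phase $i^\ell$ on each leg and a rescaling of the coupling.

What do the fermions give? Let $\psi(t)$ be the incoming fermion field, with modes $e^{i\epsilon t}$ of energy $-\epsilon$. By bosonization, the tachyon is the density $\psi^\dagger\psi$ dressed with a leg factor, and scattering multiplies each mode by a reflection coefficient [17]. I take no fermions to be incident from the far side of the potential, as in [18]. Up to a constant phase, $R(\epsilon)=(2\pi)^{-1/2}e^{\pi\epsilon/2}\Gamma(\frac12+i\epsilon)$. A fermion bilinear of frequency $\omega$ is therefore multiplied by

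$$K_\omega(\epsilon)=R(\epsilon-\tfrac\omega2)\,R(\epsilon+\tfrac\omega2)^*={e^{\pi\epsilon}\over2\pi}\,\Gamma\!\left({1+p\over2}+i\epsilon\right)\Gamma\!\left({1+p\over2}-i\epsilon\right).\tag{24}$$

For real arguments $|K_\omega|\le1$. It behaves as $\epsilon^p$ for $\epsilon\to+\infty$ and vanishes exponentially for $\epsilon\to-\infty$.

We will need one estimate on the analytic function (24). For $0\le{\rm Re}\,p\le2$, $|{\rm Im}\,\epsilon|\le\frac12{\rm Re}\,p$ and $0\le r\le4$, there is a constant $b$ such that

$$|\partial_\epsilon^rK_\omega(\epsilon)|\le b\,e^{b|p|}\,(1+|\epsilon|)^{{\rm Re}\,p-r}.\tag{25}$$

If $|\epsilon|\le20(1+|p|)$, apply Cauchy's estimate on a circle of radius $\frac14$ about $\epsilon$. The arguments of the gamma functions then have real parts between $\frac14$ and $\frac{11}4$, so these functions are bounded, and everything else is at most exponential in $|p|$. For larger $|\epsilon|$, use a circle of radius $|\epsilon|/2$. It encloses no pole, and on it Stirling's formula bounds $|K_\omega|$ by $e^{O(1+|p|)}|\epsilon|^{{\rm Re}\,p}$. This proves (25).

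Consider any stationary state in which the deep levels are full and the high ones empty. Its Wigner function

$$W(t,\epsilon)=\int d\tau\,e^{-i\epsilon\tau}\,\langle\psi^\dagger(t-\tfrac\tau2)\,\psi(t+\tfrac\tau2)\rangle$$

is an occupation number $N(\epsilon)$, and the Pauli principle says that $0\le N\le1$. Nothing else about the state will enter.

Sending in a classical wave means displacing the bosonized field. This acts as $\psi\to e^{-i\chi(t)}\psi$, where $\dot\chi=\sum_aV_ae^{-i\omega_at}$. The bilinear above acquires the phase $e^{-i\chi(t+\tau/2)+i\chi(t-\tau/2)}$, and so

$$W=\exp\Big(\sum_aV_ae^{-i\omega_at}\,\nabla_{\omega_a}\Big)N,\qquad\nabla_\omega N(\epsilon)={N(\epsilon+\frac\omega2)-N(\epsilon-\frac\omega2)\over\omega}.\tag{26}$$

The incoming value of $\int d\epsilon\,W$ changes by exactly $\dot\chi$. In its outgoing value, let $F$ be the coefficient of $V_1e^{-i\omega_1t}$, and let $H$ be the coefficient of $V_1V_2e^{-i\omega_3t}$. Summing by parts in the second case, we have the exact formulas

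$$F(\omega)=\int d\epsilon\;K_\omega\,\nabla_\omega N,\qquad H(\omega_1,\omega_2)=\int d\epsilon\;N\,\nabla_{\omega_1}\nabla_{\omega_2}K_{\omega_3}.\tag{27}$$

The ground state $N=\theta(\epsilon-\mu)$ gives $F\simeq\mu^p$ and $H\simeq-p_3\mu^{p_3-1}$ at large $\mu$. These are the amplitudes (2) with the leg factors removed. The leg factors belong to the asymptotic region, which the two backgrounds share. By (i), a state that represents the black hole must have

$$F\simeq\mu^pf(p),\qquad H\simeq-p_3\,\mu^{p_3-1}\,h(p_1,p_2).\tag{28}$$

To prove (ii), let $N(\epsilon)=N_*(\epsilon/\mu)$, where $N_*$ has bounded variation and is continuous at 0. Then

$$F=\int dN_*(x)\int_{-1/2}^{1/2}d\lambda\;K_\omega(\mu x+\lambda\omega).$$

For real $\omega$, dominated convergence gives

$$\lim_{\mu\to\infty}\mu^{-p}F=\int_0^\infty x^p\,dN_*(x).\tag{29}$$

Take $N_*$ to be (5) for $x>0$ and zero for $x\le0$. It increases from 0 to 1, as the Pauli principle allows. Since $\int_0^\infty x^a\,dx/(1+x^2)=\pi/(2\cos\frac{\pi a}2)$,

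$$\int_0^\infty x^p\,dN_*={1\over\sqrt2\,\pi}\int_0^\infty dx\;x^p\,{x^{1/2}+x^{-1/2}\over1+x^2}=f(p),\qquad|{\rm Re}\,p|<\tfrac12 .\tag{30}$$

This proves (ii). As (29) is a Fourier transform in $\ln x$, the profile is unique for $x>0$ within this class.

In this state, absorption comes from dephasing. Different parts of the smeared Fermi surface return the wave after different delays, and the mean signal is reduced by $\cosh(\pi\omega/2)/\cosh\pi\omega$. Stationary ensembles with a smeared Fermi surface also arise in the matrix model after a quench [19]. The present one has the slow tail $1-N_*\sim x^{-1/2}$, so it carries an infinite flux of holes. Filling the levels beyond $x=\Lambda$ makes the flux finite and changes (29) by $O(\Lambda^{-1/2})$. The claim in (ii) concerns the mean response; I do not claim that the fluctuations of this state are those of Hawking radiation.

We come to (iii). If the differences in (27) could be replaced by derivatives, $H$ would depend on $\omega_3$ alone, for any one body Hamiltonian. But the term we are looking for is only of order $1/\mu$. A few fermions near the top of the potential, where that replacement fails, could contribute at this order. To exclude this we need an estimate that is uniform in the state.

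Write

$$H(\omega_1,\omega_2)=\int d\epsilon\;N\,\partial_\epsilon^2K_{\omega_3}+E(\omega_1,\omega_3).\tag{31}$$

The function $\nabla_{\omega_1}\nabla_{\omega_2}K(\epsilon)$ is the average of $K''(\epsilon+\delta)$ over $\delta=\lambda_1\omega_1+\lambda_2\omega_2$, with each $\lambda_a$ uniform in $[-\frac12,\frac12]$. The average of $\delta$ is zero, so Taylor's theorem gives

$$E=\int d\lambda_1\,d\lambda_2\;\delta^2\int_0^1d\lambda\,(1-\lambda)\int d\epsilon\;N(\epsilon)\,\partial_\epsilon^4K_{\omega_3}(\epsilon+\lambda\delta).$$

Keep $\omega_1$ real and let $0\le{\rm Im}\,\omega_3\le2$. Then $|{\rm Im}\,\delta|\le\frac12{\rm Re}\,p_3$, so (25) applies with $r=4$. It follows that $E$ is holomorphic in this strip, continuous up to its edges, and bounded by an exponential in $|\omega_3|$. The bound is independent of the state because $0\le N\le1$.

Let $g$ be any Gaussian. In $\int d\omega_3\,g(\omega_3)\,\mu^{1-p_3}E$ we may move the contour to ${\rm Im}\,\omega_3=2$, where $|\mu^{1-p_3}|=1/\mu$. The first term of (31) cancels between two values of $\omega_1$. Hence, for any real $\omega_1$ and $\omega_1'$,

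$$\left|\int_{-\infty}^\infty d\omega\;g(\omega)\,\mu^{1+i\omega}\Big[H(\omega_1,\omega-\omega_1)-H(\omega_1',\omega-\omega_1')\Big]\right|\le{b(g,\omega_1,\omega_1')\over\mu}.\tag{32}$$

The constant is the same for all states, so the state may depend on $\mu$ in any way. Each of the two terms on the left is an observable. It is $\mu$ times the signal produced jointly by a monochromatic wave and a Gaussian pulse, measured at the time $t=-\ln\mu$ when the reflection from the hole arrives.

For the black hole response (28), the left side of (32) is independent of $\mu$. To see that it need not vanish, choose a real $\omega_0\ne0$ and take $\omega_1=0$, $\omega_1'=\omega_0/2$. At $\omega=\omega_0$, the denominator in (4) has real part 1 in the first case and $1-\tanh^2(\pi\omega_0/4)$ in the second, while $f(p_3)\ne0$. The two values of $h$ therefore differ. For a sufficiently narrow Gaussian centered at $\omega_0$, the left side of (32) is a positive constant, and the inequality fails at large $\mu$. No stationary state of the fermions has the quadratic response of the black hole.

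Nor can different leg factors turn $h$ into a function of $p_3$ alone. That would require $h$ to be a product of functions of $s_1$, $s_2$ and $s_3$, so that $\partial_{s_1}\partial_{s_2}\ln h$ would depend only on $s_3$. But the numerator in (20) is $c_1c_2(2+\tan\pi s_1+\tan\pi s_2)$, and so

$$\partial_{s_1}\partial_{s_2}\ln(D_3h)=-{\pi^2\over\big(D_3+\cos\pi(s_1-s_2)\big)^2},\tag{33}$$

which depends on $s_1-s_2$.

Finally, we can identify the part of (4) that the fermions do supply. Take the state (5), with $\omega_1$ real and $\frac12<{\rm Re}\,p_3<1$, so that the second source is switched on exponentially. Since $N_*\sim x^{1/2}$ near zero, (25) with $r=2$ justifies dominated convergence in (27). Integrating by parts and using (30),

$$\lim_{\mu\to\infty}\mu^{1-p_3}H=p_3(p_3-1)\int_0^\infty dx\,N_*(x)\,x^{p_3-2}=-p_3\,f(p_3-1).\tag{34}$$

This is the first term of (4), and the proof of (iii) is complete.

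The question of back-reaction raised in [3] thus has a quantitative answer for the massive hole. Fermions moving in a fixed potential can imitate its linear response exactly at tree level. At the next order they omit the term

$${2f(p_3)\over\left(1+\tan{\pi p_1\over2}\right)\left(1+\tan{\pi p_2\over2}\right)},$$

and no choice of state restores it. This term vanishes whenever one of the $p_i$ equals 1, so it is invisible in the leading leg poles. The argument does not cover the non-singlet sector, where the eigenvalues interact, and I have not derived the term there. Doing so would be a direct real time test of the proposal of [11].
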